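# A short proof of the characterisations of nowhere denseness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipczuk and Toruńczyk proved the equivalence of twelve conditions on a class of graphs: nowhere denseness, quasi-wideness, Splitter winning the splitter game, and their variants for ultraproducts. We give a short, self-contained proof. The hard implication comes from one repeated step: find a subdivided star with its leaves in the given set, delete its centre, and keep its leaves. The argument is the same for finite and infinite sets. It uses no Ramsey theorem, no contraction, no induction on the radius and no first-order logic. It also lowers the degree of the polynomial bound for uniform quasi-wideness to $(r+1)^t$.

## 1. The theorem

Graphs are simple and may be infinite. Throughout, $\mathcal C$ is a class of finite graphs. It is *hereditary* if it is closed under induced subgraphs.

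**Limits.** Fix a non-principal ultrafilter on $\mathbb N$. "For almost all $n$" means for all $n$ in some member of it. The vertices of the *ultraproduct* of graphs $G_0,G_1,\dots$ are the sequences $(x_n)$ with $x_n\in V(G_n)$. Two sequences are identified if they agree for almost all $n$, and are adjacent if their terms are adjacent for almost all $n$. The class $\mathcal C^\star$ consists of all subgraphs of ultraproducts of graphs from $\mathcal C$.

**Cliques.** Let $n\le\aleph_0$, and write $K_\omega$ for the countably infinite clique. The clique $K_n$ is a *$d$-shallow minor* of $G$ if $G$ has $n$ disjoint connected subgraphs of radius at most $d$, called *branch sets*, every two of which are joined by an edge.

For $r\ge1$, a $TK_n^r$ is a subdivision of $K_n$ in which each edge becomes a path of length at most $r$. We call these paths *links* and the original vertices *branch vertices*. Thus $K_n$ is a topological minor of $G$ at depth $d$ exactly when $G$ contains a $TK_n^{2d+1}$ as a subgraph.

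**Wideness.** A vertex set is *$r$-independent* if its elements are pairwise at distance greater than $r$. It is *$d$-scattered* if it is $2d$-independent. The class $\mathcal C$ is:

- *uniformly quasi-wide with margin $s\colon\mathbb N\to\mathbb N$* if for all $d,m\in\mathbb N$ there is $N$ with the following property. For every $G\in\mathcal C$ and $W\subseteq V(G)$ with $|W|\ge N$, there is a set $S$ of at most $s(d)$ vertices such that some $m$-element subset of $W\setminus S$ is $d$-scattered in $G-S$;
- *uniformly limit quasi-wide* if for every $d$, every $G\in\mathcal C^\star$ and every infinite $W\subseteq V(G)$, there is a finite set $S$ such that some infinite subset of $W\setminus S$ is $d$-scattered in $G-S$;
- *strongly uniformly limit quasi-wide with margin $s$* if the previous condition holds with $|S|\le s(d)$.

Omitting "uniformly" means that the condition is required only for $W=V(G)$.

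**The game.** The splitter game of radius $d$ on $G$ starts with the arena $G_0=G$. In round $j$, Connector picks a vertex $v_j$ of $G_{j-1}$, and Splitter then deletes a finite set of vertices of $G_{j-1}$. The new arena $G_j$ is induced by the undeleted vertices whose distance from $v_j$ in $G_{j-1}$ is at most $d$.

Splitter wins the *limit $d$-game* if the arena becomes empty after finitely many rounds. She wins the *$(\ell,m,d)$-game* if it becomes empty within $\ell$ rounds, with at most $m$ deletions per round.

**Theorem 1** (Pilipczuk and Toruńczyk [11]). *For every class $\mathcal C$ of finite graphs, the following are equivalent.*

- **(i)** *$\mathcal C$ is nowhere dense: for every $d$, some finite clique is not a $d$-shallow minor of any graph in $\mathcal C$.*
- **(ii)** *$\mathcal C$ is topologically nowhere dense: for every $r$ there is a finite $t$ such that no graph in $\mathcal C$ contains a $TK_t^r$.*
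- **(iii)** *$\mathcal C$ is limit nowhere dense: for no $d$ is $K_\omega$ a $d$-shallow minor of a graph in $\mathcal C^\star$.*
- **(iv)** *$\mathcal C$ is limit topologically nowhere dense: for no $r$ does a graph in $\mathcal C^\star$ contain a $TK_\omega^r$.*
- **(v)** *$\mathcal C$ is strongly limit quasi-wide with some margin.*
- **(vi)** *$\mathcal C$ is strongly uniformly limit quasi-wide with some margin.*
- **(vii)** *$\mathcal C$ is limit quasi-wide.*
- **(viii)** *$\mathcal C$ is uniformly limit quasi-wide.*
- **(ix)** *For every $d$ there are $\ell,m$ such that Splitter wins the $(\ell,m,d)$-game on every graph in $\mathcal C$.*
- **(x)** *For every $d$, Splitter wins the limit $d$-game on every graph in $\mathcal C^\star$.*

*If $\mathcal C$ is hereditary, these are also equivalent to each of the following.*

- **(xi)** *$\mathcal C$ is quasi-wide with some margin.*
- **(xii)** *$\mathcal C$ is uniformly quasi-wide with some margin.*

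## 2. Earlier proofs and what is new

Quasi-wideness was introduced by Dawar [1]. The equivalence of (i), (ii), (xi) and (xii) is due to Nešetřil and Ossona de Mendez [7, 8, 9]. Condition (ix) is due to Grohe, Kreutzer and Siebertz [4], and the limit conditions come from [11]. For a single infinite graph, wideness with finite $S$ and its relation to subdivisions of $K_\omega$ go back to Podewski and Ziegler [12].

The main difficulty is to derive uniform quasi-wideness from nowhere denseness. The principal proofs are these.

- Nešetřil and Ossona de Mendez, following a construction of Kreidler and Seese [5], raise the radius step by step. Each step contracts balls and applies Ramsey's theorem repeatedly.
- Pilipczuk and Toruńczyk [11] run that induction with the infinite Ramsey theorem. They convert clique minors to subdivisions by a separate argument, and use Łoś's theorem to transfer minors, wideness and strategies.
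- Kreutzer, Rabinovich and Siebertz [6] use stability theory to make $N$ polynomial in $m$.
- Pilipczuk, Siebertz and Toruńczyk [10] give a combinatorial proof with explicit bounds. If $K_t$ is not a $\lfloor 9r/2\rfloor$-shallow minor, then a set of size $O_{r,t}\big(m^{(4t+1)^{2rt}}\big)$ suffices to find $m$ vertices that are $r$-independent after fewer than $t$ deletions.
- The latest simplification I know is by Filtser, Le, Mählmann, Pilipczuk and Pilipczuk [3], in a more general metric setting. They replace the model-theoretic ideas of [10] by an extremal argument. They keep the induction on the radius and, like [10], draw on a density theorem of Alon, Krivelevich and Sudakov.

The new contribution is a direct proof of the following statement.

**Theorem 2.** *Let $r\ge1$ and $t\ge2$ be integers, and let $m$ be a cardinal with $2rt^2\le m\le\aleph_0$. Let $G$ be a graph containing no $TK_t^{2r}$, and let $W\subseteq V(G)$ satisfy*
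$$|W|\ge m^{(r+1)^t}.$$
*Then there is a set $S$ of fewer than $t$ vertices such that some $m$-element subset of $W\setminus S$ is $r$-independent in $G-S$.*

For $m=\aleph_0$, the hypothesis on $W$ just says that $W$ is infinite. The proof consists of a breadth-first search, repeated $t$ times, and a greedy choice of paths. It simplifies Theorem 1 in three ways.

1. It works at the final radius from the start. The induction on the radius disappears, together with its contractions and its Ramsey or density arguments.
2. It assumes only an excluded subdivision. The equivalences (i)⇔(ii) and (iii)⇔(iv) then follow without a separate conversion of minors into subdivisions.
3. It treats finite and infinite $m$ together. Only subgraphs have to be transferred between $\mathcal C$ and $\mathcal C^\star$.

Theorem 2 also improves the bound of [10]. The bound on $|S|$ is the same, and the degree falls from $(4t+1)^{2rt}$ to $(r+1)^t$. The hypothesis is weaker, since cutting each link of a $TK_t^{2r}$ in the middle exhibits $K_t$ as an $r$-shallow minor.

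**Credit for the ingredients.** Lemma 3 is a bounded-radius form of the star–comb lemma, and the greedy construction of a subdivided clique is standard; see [2, Chapter 8]. Deleting a vertex and keeping its *neighbours* is a step of the classical proof. The point here is to do this with whole fans. I have not compared this argument with the original proof in [12], and claim no priority for the case $m=\aleph_0$ alone. The strategies in Section 4 follow [4], and Lemma 6 follows [9, 11]. Everything used is proved below, including (xi)⇒(ii), which [11] quotes from [9].

## 3. Proof of Theorem 2

An *$r$-fan* from a vertex $v$ to a set $A$ with $v\notin A$ is a family of paths of length at most $r$, one from $v$ to each vertex of $A$, that pairwise share only $v$. It restricts to an $r$-fan from $v$ to any subset of $A$.

**Lemma 3.** *Let $2\le k\le\aleph_0$, and let $W$ be a set of at least $k^{r+1}$ vertices in a graph. Then $W$ has a $k$-element subset $A$ such that $A$ is $r$-independent or some vertex has an $r$-fan to $A$.*

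*Proof.* Let $I$ be a maximal $r$-independent subset of $W$. We may assume $|I|<k$. Every vertex of $W$ is within distance $r$ of $I$. Take a breadth-first search forest with root set $I$, and keep only the vertices of $W$ and their ancestors. This forest contains $W$ and has depth at most $r$.

If every vertex had fewer than $k$ children, the forest would have fewer than $k^{r+1}$ vertices. Indeed, for finite $k$ it would have at most $\sum_{j=1}^{r+1}(k-1)^j<k^{r+1}$, and for $k=\aleph_0$ it would be finite. So some vertex has $k$ children. Following each of them down to a vertex of $W$ gives the fan. ∎

*Proof of Theorem 2.* Suppose the conclusion fails. Put $k_i=m^{(r+1)^{t-i}}$ for $0\le i\le t$, so that $k_{i-1}=k_i^{r+1}$ and $k_t=m$. Put $W_0=W$.

For $i=1,\dots,t$, apply Lemma 3 with $k=k_i$ to the set $W_{i-1}$ in the graph $G-\{v_1,\dots,v_{i-1}\}$. The independent outcome would give the conclusion of the theorem. So we obtain a vertex $v_i$ of this graph with an $r$-fan to a set $W_i\subseteq W_{i-1}\setminus\{v_i\}$ of size $k_i$.

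We now have distinct vertices $v_1,\dots,v_t$, each with an $r$-fan to the same $m$-element set $W_t$. We join their pairs, one at a time, by paths of length at most $2r$. When joining $v_i$ to $v_j$, let $F$ consist of the other $t-2$ chosen vertices and the interior vertices of the paths built so far. Then
$$|F|\le t-2+(2r-1)\binom t2<rt^2 .$$
Each vertex of $F$ lies on at most one path of the fan from $v_i$, and on at most one path of the fan from $v_j$. Since $2|F|<m$, there is $w\in W_t$ for which both fan paths ending at $w$ avoid $F$. Their union contains a path from $v_i$ to $v_j$ of length at most $2r$ that avoids $F$.

Once all pairs are joined, we have a $TK_t^{2r}$ in $G$, a contradiction. ∎

## 4. The two strategies

**Lemma 4.** *Let $r\ge1$, $t\ge2$ and $\ell=(2rt^2)^{(r+1)^t}$. If $G$ contains no $TK_t^{2r}$, then Splitter wins the $(\ell,r\ell,d)$-game on $G$ for every $d\le r$.*

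*Proof.* Consider round $j\le\ell$. For each $i<j$, the vertex $v_j$ lies in $G_i$, so there is a path $P_{ij}$ from $v_i$ to $v_j$ in $G_{i-1}$ of length at most $d$. Splitter deletes $v_j$ and all vertices of these paths that remain in the arena. This is at most $1+(j-1)r\le r\ell$ vertices, and it makes each $P_{ij}$ disjoint from $G_j$.

Suppose the game lasts $\ell$ rounds. The vertices $v_1,\dots,v_\ell$ are distinct. Theorem 2 gives a set $S$ with $|S|<t$ and indices $i_1<j_1<\dots<i_t<j_t$ whose vertices form an $r$-independent set in $G-S$. Each of the $t$ paths $P_{i_aj_a}$ must therefore meet $S$.

These paths are pairwise disjoint: for $a<b$, the path $P_{i_bj_b}$ lies in $G_{i_b-1}\subseteq G_{j_a}$, which $P_{i_aj_a}$ avoids. Hence $|S|\ge t$, a contradiction. ∎

**Lemma 5.** *Suppose $K_n$ is a $d$-shallow minor of $G$, where $n\le\aleph_0$. In the game of radius $3d+1$, Connector can keep the arena non-empty as long as Splitter has deleted fewer than $n$ vertices in total.*

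*Proof.* Call a branch set *intact* if Splitter has deleted none of its vertices. While there have been fewer than $n$ deletions, an intact branch set exists, and Connector plays a centre of one. In the subgraph induced by the intact branch sets, every vertex is within distance $d+1+2d$ of this centre. By induction on the rounds, all intact branch sets stay in the arena. ∎

## 5. Subdivided cliques and ultraproducts

**Lemma 6.** *Let $q\in\mathbb N$, let $H$ be a $TK_n^r$ with $q+2\le n\le\aleph_0$, and let $S$ be a set of at most $q$ vertices. Then every $2r$-scattered set in $H-S$ has at most $rq^2+1$ elements.*

*Proof.* Any two branch vertices are joined by more than $q$ internally disjoint paths of length at most $2r$: their link, and one path through each other branch vertex. So the branch vertices outside $S$ are pairwise within distance $2r$ in $H-S$.

Two distinct vertices lie on at most one common link. Hence at most $\binom q2$ links contain two or more vertices of $S$, and these links cover at most $(r+1)\binom q2\le rq^2$ vertices.

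Every other vertex of $H-S$ lies on a link with at most one vertex of $S$. In one of the two directions along this link, it reaches a branch vertex within $r$ steps without meeting $S$. These vertices are therefore pairwise within distance $4r$ in $H-S$, and a $2r$-scattered set contains at most one of them. ∎

**Lemma 7.**

*(a) Every finite subgraph of a graph in $\mathcal C^\star$ is isomorphic to a subgraph of a graph in $\mathcal C$.*

*(b) Fix $r$. If for every finite $n$ some graph in $\mathcal C$ contains a $TK_n^r$, then some graph in $\mathcal C^\star$ contains a $TK_\omega^r$.*

*Proof.* (a) Choose a representing sequence for each vertex of the subgraph. Each of the finitely many required adjacencies and inequalities between vertices holds in almost all coordinates. So there is a coordinate in which they all hold.

(b) Choose $G_n\in\mathcal C$ containing a $TK_{n+1}^r$ with branch vertices $b_0^n,\dots,b_n^n$ and links $L_{ij}^n$. A sequence of vertices defined for almost all $n$ determines a vertex of the ultraproduct of the $G_n$. Let $b_i$ be the vertex determined by $(b_i^n)_{n\ge i}$.

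For $i<j$, the links $L_{ij}^n$ have only finitely many possible lengths, so they have one common length for almost all $n$. Reading them position by position from $b_i^n$ to $b_j^n$ gives a walk of that length from $b_i$ to $b_j$. Each inequality needed for these walks to form a $TK_\omega^r$ holds for almost all $n$, and so holds in the ultraproduct. ∎

## 6. Proof of Theorem 1

**(ii) implies (vi), (ix), (x) and (xii).** Given $d$, put $r=2d+1$. Choose $t\ge2$ such that no graph in $\mathcal C$ contains a $TK_t^{2r}$. By Lemma 7(a), no graph in $\mathcal C^\star$ contains one either. Put $s(d)=t-1$.

Every $r$-independent set is $d$-scattered. So Theorem 2 with $m=\aleph_0$ gives (vi). With finite $m$ it gives (xii), with $N=\max(m,2rt^2)^{(r+1)^t}$. Lemma 4 applies to the graphs of both $\mathcal C$ and $\mathcal C^\star$, and gives (ix) and (x).

**(ix)⇒(i) and (x)⇒(iii).** By Lemma 5, if Splitter wins the $(\ell,m,3d+1)$-game on $G$, then $K_{\ell m+1}$ is not a $d$-shallow minor of $G$. Likewise, if she wins the limit $(3d+1)$-game on $G$, then $K_\omega$ is not a $d$-shallow minor of $G$.

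**(i)⇒(ii) and (iii)⇒(iv).** A $TK_n^r$ has $K_n$ as an $r$-shallow minor: assign the interior of each link to one of its ends.

**(iv)⇒(ii).** This is the contrapositive of Lemma 7(b).

So far, (i)–(iv), (ix) and (x) are equivalent, and they imply (vi) and (xii). The implications (vi)⇒(v)⇒(vii), (vi)⇒(viii)⇒(vii) and (xii)⇒(xi) hold by definition. Two implications remain.

**(vii)⇒(iv).** Suppose (iv) fails. Since $\mathcal C^\star$ is closed under subgraphs, some $TK_\omega^r$ belongs to $\mathcal C^\star$. By Lemma 6, deleting finitely many vertices from it never leaves an infinite $2r$-scattered set. So (vii) fails.

**(xi)⇒(ii) for hereditary $\mathcal C$.** Suppose (ii) fails for $r$. Let $s$ be any margin, and put $q=s(2r)$. For each finite $n\ge q+2$, take $G\in\mathcal C$ with a subgraph $H$ that is a $TK_n^r$. The induced subgraph $G'=G[V(H)]$ belongs to $\mathcal C$ and has at least $n$ vertices.

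A set that is $2r$-scattered in $G'-S$ is also $2r$-scattered in its spanning subgraph $H-S$. By Lemma 6, it has at most $rq^2+1$ elements whenever $|S|\le q$. As $n$ is arbitrarily large, quasi-wideness with margin $s$ fails for $d=2r$ and $m=rq^2+2$. ∎
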